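\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\title{A short proof of the strong fibration theorem\\
for locally noetherian formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Le Stum's version of Berthelot's strong fibration theorem, for morphisms of locally noetherian formal schemes that are partially proper and formally smooth around a formal subscheme.
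The valuative criterion, applied at a single point, produces a section modulo topologically nilpotent elements.
Hensel's lemma then builds an open polydisc around this approximate section.
No blowing up, Chow's lemma or \'etale topos is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{State of the art}

The rigid cohomology of a variety is computed near its tube in a formal scheme.
The geometric reason why the choice of this formal scheme does not matter is Berthelot's strong fibration theorem (theorems 1.3.5 and 1.3.7 of \cite{Be}, see also section 3.4 of \cite{LS07}).
Le Stum transposed it to Berkovich spaces in \cite{LS11}, and Lazda and P\'al proved the \'etale case for the adic spaces that arise over a Laurent series field (proposition 4.1 of \cite{LP}).
We are concerned with the main theorem of \cite{LS17}, in which the formal schemes are only locally noetherian and the morphisms need not be adic or quasi-compact.

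The shortest proofs that we know of are those of \cite{LS11} and \cite{LS17}.
Both follow Berthelot's plan, which has two stages.
The first one is the \'etale case.
In \cite{LS17}, one transfers partial properness and \'etaleness to the adic side, shows that the tubes are homeomorphic, and concludes with a theorem of Huber on the \'etale topos of a pseudo-adic space (proposition 2.3.7 of \cite{Hu96}).
The second stage is a reduction to the first.
One blows up the boundary, applies the precise Chow's lemma of \cite{RG}, lifts the resulting projective compactification to an auxiliary formal scheme, and uses the \'etale case twice.
One must also justify several Zariski localizations along the way.

\subsection*{The main result}

Consider a formal morphism of analytic overconvergent spaces
\[
(X' \hookrightarrow P' \leftarrow V') \to (X \hookrightarrow P \leftarrow V)
\]
which is partially proper and formally smooth and identifies $X'$ with $X$ (the vocabulary is recalled in section \ref{spaces}).
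Theorem \ref{main} says that any point $x$ of the tube $\tube{X}_V$ has a neighborhood $U$ in $V$ above which $(X',V')$ is isomorphic, in the overconvergent site, to a relative open polydisc $(X,\mathbb D^{n,-}_U)$.

We write this isomorphism down directly, without going through either of the two stages.
The ring $\kappa(x)^+/\kappa(x)^{\circ\circ}$ is a valuation ring, so the valuative criterion selects an affine chart of $P'$ and values in this ring for its coordinates $y_1,\ldots,y_N$.
We lift these values to functions $a_1,\ldots,a_N$ near $x$.
By uniqueness in the valuative criterion, the $y_i-a_i$ are topologically nilpotent at all points of the tube of $X'$ above a neighborhood of $x$.
Hensel's lemma then shows that $n$ of the functions
\[
(y_i-a_i)/\gamma^2,
\]
where $\gamma$ is a suitable multiple of a Jacobian minor at $a$, are the coordinates of an open polydisc.
The \'etale case is simply the case $n=0$.
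We obtain it in the local form in which the theorem is stated, and we neither need nor reprove the global \'etale statement that serves as an intermediate step in \cite{LS17}.

One point of the statement has to be made explicit.
The object $(X,\mathbb D^{n,-}_V)$ is defined by a morphism $\mathbb D^{n,-}_V \to (\mathbb A^{n,-}_P)^{\ad}$ whose existence is taken for granted in \cite{LS17}.
For $n\geq 1$, it exists exactly when $V\to P^{\ad}$ is \emph{bounded} (definition \ref{bounded}).
This is automatic in the usual $p$-adic situations, and an example shows that the theorem is false without it, even for $n=0$.
We therefore write this presupposition into the statement, and we assume nothing else beyond the hypotheses of \cite{LS17}.

\subsection*{Content}

Section one contains the definitions and the only consequence of partial properness that we need.
In section two, we prove two lemmas of commutative algebra.
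In section three, we construct the approximate section and the polydisc, and deduce the theorem.

\subsection*{Credits}

The statement and the framework are Le Stum's, but no result of \cite{LS17} is used.
The description \eqref{tube} of the tube, and the use of a product as a common strict neighborhood, are also found there (sections 4.8 and 5.3).
Testing properness on valuation rings of the reduced residue field is the idea behind Temkin's reduction of germs \cite{Te}, and a related argument appears in section 3.6 of \cite{LS17}.
Points modulo topologically nilpotent elements are also the basis of Qin's recent approach to the rigid cohomology of varieties \cite{Qin}.
Both lemmas of section two are classical.
The first is a form of Grothendieck's Jacobian criterion, arranged as in Elkik's work \cite{El}.
The second is the implicit function theorem of Bourbaki and Tougeron, with its usual proof by rescaling (chapter III, \S 4 of \cite{Bo}, see also \cite{Ro}).
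Our contribution is to show that these two lemmas and the valuative criterion are enough.

\subsection*{Notations/conventions}

\begin{enumerate}
\item
Formal schemes are locally noetherian, and their rings of functions are complete.
We write $P_{\red}$ for the reduced scheme underlying $P$, and $P^{/Y}$ for the completion of $P$ along a closed subset $Y$.
A morphism $Q\to P$ is \emph{locally noetherian} if its pullback to any locally noetherian formal scheme over $P$ has a locally noetherian source.
This holds if it is \emph{formally locally of finite type}, meaning that $Q_{\red}\to P_{\red}$ is locally of finite type.
Indeed, a ring which is complete for a finitely generated ideal with noetherian quotient is noetherian.
\item
We use the basic theory of adic spaces (\cite{Hu93}, \cite{Hu94}), and fibered products are taken in the category of all adic spaces.
The adic space $P^{\ad}$ is glued from the spaces $\Spa(A):=\Spa(A,A)$, for $\Spf(A)$ open in $P$, and $\Spa(A)$ is the inverse image of $\Spf(A)$ under $\mathrm{sp}\colon P^{\ad}\to P$.
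A morphism $V\to\Spa(A)$ is a continuous homomorphism $A\to\Gamma(V,\mathcal O_V^+)$.
\item
A \emph{Tate affinoid} is an adic space $\Spa(R,R^+)$ where $R$ is complete and has a topologically nilpotent unit $\pi$.
An adic space is \emph{analytic} if it is covered by Tate affinoids.
A subset $E\subset R$ is bounded if and only if $\pi^mE\to 0$, so continuous homomorphisms of Tate rings preserve boundedness.
A bounded subring of $R^+$, together with $\pi$ and finitely many other elements of $R^+$, always lies in a \emph{ring of definition} $R_0\subset R^+$, that is, an open bounded subring.
Such a ring is $\pi$-adically complete.
We write $R^{\circ\circ}$ for the ideal of topologically nilpotent elements of $R^+$.
\item
The formal scheme $\mathbb A^{n,-}_P$ is locally $\Spf(A[[t_1,\ldots,t_n]])$, with the $t_j$ topologically nilpotent.
If $V$ is analytic, the \emph{open polydisc} $\mathbb D^{n,-}_V$ is the adic space over $V$ whose set of points in a Tate affinoid $\Spa(S,S^+)$ over $V$ is $(S^{\circ\circ})^n$.
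\end{enumerate}

\section{Overconvergent spaces}\label{spaces}

In this section, we recall the definitions from \cite{LS17} that enter the theorem.
We only need the analytic case.

\subsection{Tubes}

Tubes can be read off from the topologically nilpotent elements of the residue fields.

\begin{dfn}
A function on an analytic space $V$ is \emph{small at} $x\in V$ if its value is topologically nilpotent in the residue field $\kappa(x)$ of $\mathcal O_{V,x}$.
It is \emph{small} if this holds at all points.
A tuple of functions is small if its entries are.
\end{dfn}

Locally, the condition reads $|f^m(x)|\leq|\pi(x)|$ for some $m\geq 1$.
It is therefore open and compatible with pullback.
By quasi-compactness, the small functions on a Tate affinoid $\Spa(R,R^+)$ are the elements of $R^{\circ\circ}$.
The topology of $\kappa(x)$ is defined by an absolute value of height one, for which small means $<1$.
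Hence
\begin{equation}\label{divide}
\text{if $f$ is small at $x$ and $g$ is not, then $f/g$ is small at $x$.}
\end{equation}
For the same reason, $\kappa(x)^{\circ\circ}$ is a prime ideal of the valuation ring $\kappa(x)^+$, and
\[
\mathcal V_x:=\kappa(x)^+/\kappa(x)^{\circ\circ}
\]
is again a valuation ring.
A morphism $\lambda\colon V\to P^{\ad}$ induces a morphism
\[
\rho_x\colon \Spec(\mathcal V_x)\to P,
\]
given by $A\to\kappa(x)^+\to\mathcal V_x$ when $\lambda(x)\in\Spa(A)$.
It sends the closed point to $\mathrm{sp}(\lambda(x))$, and the generic point to the prime
\[
\eta(x):=\{f\in A\colon f \text{ is small at } x\}.
\]
Both $\rho$ and $\eta$ are functorial in $V$ and $P$.

\begin{dfn}
An \emph{analytic overconvergent space} $(X\hookrightarrow P\leftarrow V)$ consists of a locally closed formal subscheme $X$ of a formal scheme $P$, an analytic space $V$ locally of noetherian type, and a morphism $\lambda\colon V\to P^{\ad}$.
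If $X$ is closed, its \emph{tube} $\tube{X}_V$ is the image of $(P^{/X})^{\ad}\times_{P^{\ad}}V$ in $V$.
In general, $\tube{X}_V:=\tube{\overline X}_V\setminus\tube{\overline X\setminus X}_V$.
\end{dfn}

Here, \emph{locally of noetherian type} means that $V$ is covered by Tate affinoids that have a noetherian ring of definition.
When $X$ is closed, a point $x$ is in the tube if and only if $A\to\kappa(x)^+$ is continuous for the topology of $P^{/X}$, that is, if and only if the equations of $X$ are small at $x$.
Thus, for any locally closed $X$,
\begin{equation}\label{tube}
\tube{X}_V=\{x\in V\colon \eta(x)\in X\}.
\end{equation}

\subsection{Boundedness}

The theorem involves the overconvergent space $(X\hookrightarrow\mathbb A^{n,-}_P\leftarrow\mathbb D^{n,-}_V)$, in which $X$ is embedded by the zero section.
Let us see when it makes sense.

\begin{dfn}\label{bounded}
A morphism $\lambda\colon V\to P^{\ad}$ with $V$ analytic is \emph{bounded} if $A$ has bounded image in $R$ whenever $\Spf(A)$ is open in $P$ and $\Spa(R,R^+)$ is an open Tate affinoid of $\lambda^{-1}(\Spa(A))$.
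\end{dfn}

If $\lambda$ is bounded, power series over $A$ converge at small arguments, and this defines $\mathbb D^{n,-}_V\to(\mathbb A^{n,-}_P)^{\ad}$.
Conversely, if this morphism exists for some $n\geq1$, its restriction to the section $t_1=\cdots=t_n=\pi$ shows that $\pi^mA\to0$ in $R$, so that $\lambda$ is bounded.

Boundedness is automatic if the rings $R^+$ are bounded.
It is also automatic if, locally, some element $j$ of an ideal of definition of $A$ is invertible on $V$, because $j^mA\to 0$.
This is the case when $P$ lies over $\Spf(\mathbb Z_p)$ and $V$ over $\mathbb Q_p$.
In general, it cannot be dispensed with.

\begin{xmp}
Let $k:=\mathbb Q(c_1,c_2,\ldots)$ be purely transcendental and let $D\colon k\to k((\pi))$ be the derivation with $Dc_i=\pi^{-i}$.
Let $R:=k((\pi))[\epsilon]/(\epsilon^2)$ and $V:=\Spa(R,R^\circ)$.
We take $P:=\Spec(k[T])$ and define $\lambda$ by $T\mapsto\pi$ and $c\mapsto c+\epsilon Dc$ for $c\in k$.
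The morphism $P':=\Spf(k[[T]])\to P$ is formally \'etale and partially proper, and we let $X=X'$ be the origin.
A Tate affinoid $\Spa(S,S^+)$ over $V$ lifts to $P'^{\ad}$ if and only if $k[T]$ has bounded image in $S$.
This forces the sequence $\epsilon\pi^{-i}$ to be bounded, and is therefore equivalent to $\epsilon=0$ in $S$.
Thus $P'^{\ad}\times_{P^{\ad}}V=\Spa(k((\pi)),k[[\pi]])$.
The tube of $X'$ is a reduced point, so it is not a polydisc of any dimension over the non-reduced point $\tube{X}_V=V$.
\end{xmp}

\subsection{Formal morphisms}

We can now state the hypotheses of the theorem.
A \emph{formal morphism}
\begin{equation}\label{morphism}
(X'\hookrightarrow P'\leftarrow V')\to(X\hookrightarrow P\leftarrow V)
\end{equation}
consists of a morphism $v\colon P'\to P$ that restricts to $X'\to X$, and a morphism $u\colon V'\to V$ above $v^{\ad}$.
It is a \emph{strict neighborhood} if $X'\to X$ is an isomorphism, $v$ is locally noetherian, and $u$ is an open immersion that maps $\tube{X'}_{V'}$ onto $\tube{X}_V$.
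In the \emph{overconvergent site}, strict neighborhoods are inverted and objects are written $(X,V)$.
A family of open subsets of $V$ that covers $\tube{X}_V$ defines a covering of $(X,V)$.

\begin{dfn}\label{hyp}
The formal morphism \eqref{morphism} is \emph{partially proper and formally smooth} if
\begin{enumerate}
\item the fibered product $V'':=P'^{\ad}\times_{P^{\ad}}V$ exists and $V'$ is an open neighborhood of the tube of $X'$ in it,
\item $X'$ is set-theoretically contained in a reduced closed subscheme $Y_0$ of $P'$ which is locally of finite type over $P_{\red}$ and whose irreducible components are proper over $P_{\red}$,
\item $v$ is formally smooth on an open neighborhood of $X'$: there, it has the lifting property for nilpotent thickenings of affine schemes.
\end{enumerate}
\end{dfn}

\textbf{For the rest of the article, we fix such a morphism, with $X'\simeq X$ and $V\to P^{\ad}$ bounded.}
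We still write $u$ for the projection $V''\to V$.
We denote by $Y$ the closure of $X'$ in $P'$, with its structure of reduced scheme.

\begin{lem}\label{val}
As sets, $Y\cap v^{-1}(X)=X'$.
Moreover, if $\mathcal V$ is a valuation ring, any morphism $\Spec(\mathcal V)\to P$ that sends the generic point into $X$ has a unique lifting to $Y$.
\end{lem}

\begin{proof}
A morphism from an integral scheme to $Y_0$ factors through every closed subscheme that contains the image of the generic point.
Applying this to an irreducible component of $Y_0$ and to $Y$, we see that $Y\to P_{\red}$ satisfies existence and uniqueness in the valuative criterion.
In particular, it is separated, since $Y$ is locally noetherian.
The isomorphism $X_{\red}\simeq X'_{\red}$ is a section of this morphism over $X_{\red}$, so its image $X'$ is closed in $Y\cap v^{-1}(X)$.
It is also dense, and the first assertion follows.
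Consequently, the generic point of $\Spec(\mathcal V)$ has a unique lifting to $Y$, and the valuative criterion gives the second assertion.
\end{proof}

\section{Equations}

In this section, we write equations for $P'$ along $Y$ and explain how to solve them.

\subsection{The Jacobian criterion}

Formal smoothness will provide equations with a Jacobian minor that does not vanish at a given point of $X'$.

A \emph{chart} consists of affine open subsets $\Spf(A)\subset P$ and $\Spf(B)\subset v^{-1}(\Spf(A))$, together with a tuple $y=(y_1,\ldots,y_N)$ in $B$ of the following kind.
If $\mathfrak b\subset B$ denotes the (open) ideal of $Y$, then $y$ generates the $A$-algebra $B/\mathfrak b$ and includes a set of generators of $\mathfrak b$.
Such a tuple always exists, because $Y$ is locally of finite type over $P_{\red}$.

Given a chart, let $\mathfrak c$ be the kernel of $A[T_1,\ldots,T_N]\to B/\mathfrak b$, $T_i\mapsto y_i$.
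Let $C$ be the $\mathfrak c$-adic completion of $A[T]$ and $\widehat B$ the $\mathfrak b$-adic completion of $B$.
Since $\mathfrak cB=\mathfrak b$ and $C/\mathfrak cC=B/\mathfrak b$, the map $C\to\widehat B$ is surjective, and we write
\[
\widehat B=C/J,\qquad J\subset\mathfrak cC.
\]
The ring $C$ is noetherian, and the derivations $\partial_j:=\partial/\partial T_j$ extend to it by continuity.
We view the points of $Y\cap\Spf(B)=\Spec(C/\mathfrak cC)$ as primes of $C$.

\begin{lem}\label{jac}
If $\xi\in X'\cap\Spf(B)$, there exist $f_1,\ldots,f_r\in J$, an $r\times r$ minor $\Delta$ of the matrix $(\partial_jf_i)$, and $h\in C$, such that
\[
hJ\subset(f_1,\ldots,f_r)\quad\text{and}\quad (h\Delta)(\xi)\neq0.
\]
\end{lem}

When $r=0$, it is understood that $\Delta=1$.

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the local ring $C_\xi$.
Choose $f_1,\ldots,f_r\in J$ that induce a basis of $L:=J_\xi/\mathfrak mJ_\xi$.
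Nakayama's lemma provides $h$, and it remains to show that the rows of $(\partial_jf_i(\xi))$ are linearly independent.

By the Artin--Rees lemma, $J_\xi\cap\mathfrak m^l\subset\mathfrak mJ_\xi$ for some $l\geq1$.
Then $L$ is an ideal of square zero in the artinian local ring $E:=C_\xi/(\mathfrak mJ_\xi+\mathfrak m^l)$.
Since $v$ is formally smooth near $\xi$, the map $B\to C/J\to E/L$ lifts to an $A$-algebra map $B\to E$.
This lifting kills a power of $\mathfrak b$ and thus extends to $\widehat B$.
Subtracting the composite $C\to\widehat B\to E$ from the canonical map $C\to E$, we get an $A$-derivation $D\colon C\to L$ that sends $f_i$ to its class.
For all $f\in C$, we have
\[
Df=\sum_j\partial_jf(\xi)\,DT_j,
\]
because both sides agree on $A[T]$ and vanish on $\mathfrak c^2C$.
As the $Df_i$ are linearly independent, so are the rows.
\end{proof}

\subsection{Hensel's lemma}

Outside the tube, our Jacobian determinant will no longer have absolute value one.
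Rescaling takes care of this.

\begin{lem}\label{hensel}
Let $\Spa(R,R^+)$ be a Tate affinoid and $R_0\subset R^+$ a ring of definition.
Let $F\in R_0[[Z_1,\ldots,Z_N]]^N$ have Jacobian matrix $M$ at the origin.
Let $\gamma\in\det(M)R_0$ be a unit of $R$ such that $F(0)/\gamma^2$ is small.
Then, for any Tate affinoid $\Spa(S,S^+)$ over $\Spa(R,R^+)$ and any small $b\in S^N$, the equation
\[
F(\gamma z)=\gamma^2b
\]
has a unique small solution $z\in S^N$.
\end{lem}

\begin{proof}
Series over $R_0$ converge at small tuples of $S$, compatibly with composition, because $R_0$ has bounded image in $S$.
Those without constant term take small values.
By Cramer's rule, $M':=\gamma M^{-1}$ has entries in $R_0$.
We can write
\[
F(\gamma Z)=F(0)+\gamma MZ+\gamma^2H(Z)=F(0)+\gamma M\,G(Z),\qquad G(Z):=Z+M'H(Z),
\]
where $H\in R_0[[Z]]^N$ only has terms of degree at least two.
Our equation becomes
\[
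G(z)=M'\left(b-F(0)/\gamma^2\right),
\]
whose right hand side is small.
Since $G\equiv Z$ modulo terms of degree at least two, it has a two-sided inverse for composition in $R_0[[Z]]^N$, without constant term.
Hence $G$ permutes the small elements of $S^N$.
\end{proof}

\section{The fibration}

In this section, we fix a point $x\in\tube{X}_V$ and work above smaller and smaller Tate affinoid neighborhoods $U=\Spa(R,R^+)$ of $x$.
The formal schemes are never modified.
We write $V'_U$ and $V''_U$ for the inverse images of $U$ in $V'$ and $V''$.

\subsection{An approximate section}

We first show that, near $x$, the whole tube of $X'$ lies in a single chart.

\begin{prop}\label{section}
There exist a chart $(A,B,y)$, a neighborhood $U$ of $x$ above $\Spa(A)$ and $a\in(R^+)^N$ such that $p(a)$ is small for all $p\in\mathfrak c$.
Moreover, if $\Omega\subset V''_U$ denotes the open set of points above $\Spa(B)$ at which $y-a$ is small, then
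\[
\tube{X'}_{V''_U}=\Omega\cap u^{-1}(\tube{X}_U).
\]
\end{prop}

\begin{proof}
By lemma \ref{val}, $\rho_x\colon\Spec(\mathcal V_x)\to P$ lifts to $Y$.
Choose a chart such that $\Spf(B)$ contains the image of the closed point.
Then $x$ lies above $\Spa(A)$, and the lifting is an $A$-algebra map $B/\mathfrak b\to\mathcal V_x$.
Since $\mathcal O^+_{V,x}\to\mathcal V_x$ is surjective, the image of $y$ lifts to some $a\in(R^+)^N$ if $U$ is small enough.
For $p\in\mathfrak c$, the function $p(a)$ is small at $x$.
As $\mathfrak c$ is finitely generated, we may shrink $U$ so that all these functions are small on $U$.
In other words, $y\mapsto a$ defines an $A$-algebra map
\[
\sigma\colon B/\mathfrak b\to R^+/R^{\circ\circ}.
\]

A point $w\in V''_U$ now gives two $P$-morphisms
\[
\rho_w\colon\Spec(\mathcal V_w)\to P'\quad\text{and}\quad\sigma_w\colon\Spec(\mathcal V_w)\to Y\subset P',
\]
the second one being induced by $\sigma$.
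They are equal if and only if $w\in\Omega$.
Indeed, $\rho_w$ factors through $\Spf(B)$ exactly when $w$ lies above $\Spa(B)$.
Moreover, an $A$-algebra map $B\to\mathcal V_w$ that agrees with $\sigma_w$ on $y$ kills the generators of $\mathfrak b$, and is then equal to $\sigma_w$.

If $w$ is in the tube of $X'$, then $u(w)\in\tube{X}_U$ and $\rho_w$ factors through $Y$, by \eqref{tube}.
Uniqueness in lemma \ref{val} gives $\rho_w=\sigma_w$.
Conversely, if $\rho_w=\sigma_w$ and $u(w)\in\tube{X}_U$, then $\eta(w)\in Y\cap v^{-1}(X)=X'$.
\end{proof}

Both conclusions persist when $U$ is shrunk further.

\subsection{The polydisc}

We now cut an open polydisc out of $\Omega$ without losing any point of the tube.

If $\Spa(S,S^+)$ is any Tate affinoid over $U$, we call $U$-morphisms from it \emph{$S$-points}.
By the definition of $V''$, an $S$-point of $\Omega$ is a continuous $A$-algebra map $\varphi\colon B\to S^+$ such that $\varphi(y)-a$ is small.
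We call it \emph{bounded} if $\varphi(B)$ is bounded.

\begin{prop}\label{disc}
After shrinking $U$, there exist an open subset $W\subset\Omega$ and a $U$-morphism $t\colon W\to\mathbb D^{n,-}_U$ such that
\begin{enumerate}
\item $\tube{X'}_{V''_U}=W\cap u^{-1}(\tube{X}_U)$,
\item every $S$-point of $\mathbb D^{n,-}_U$ lifts to a unique bounded $S$-point of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Taylor expansion at $a$.}
Since $V\to P^{\ad}$ is bounded, there exists a ring of definition $R_0\subset R^+$ that contains $\pi$, the $a_i$ and the image of $A$.
The map $A[T]\to R_0[[Z]]$, $T\mapsto a+Z$, sends a power of $\mathfrak c$ into $(\pi,Z)$, because $p(a)$ is small for $p\in\mathfrak c$.
It therefore extends to a continuous map
\[
C\to R_0[[Z]],\qquad f\mapsto f(a+Z),
\]
which commutes with partial derivatives.
Its constant term $f\mapsto f(a)$ is a lifting of $\sigma$.
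Each time we shrink $U$, we choose the new $R_0$ so that it contains the image of the old one.

\emph{Choice of the equations.}
The space $X'\cap\Spf(B)$ is noetherian.
It is thus covered by the non-vanishing loci of finitely many elements $g_1,\ldots,g_l\in C$, each of the form $h\Delta$ as in lemma \ref{jac}.
If $x'\in\tube{X}_U$, the kernel of the map $B/\mathfrak b\to\mathcal V_{x'}$ induced by $\sigma$ is a point of $Y\cap v^{-1}(X)=X'$.
Hence at least one of the $g_i(a)$ is not small at $x'$.

Among the $g_i$, let $g=h\Delta$ be one for which $|g(a)|$ is largest at $x$.
Let $f_1,\ldots,f_r$ be the corresponding equations and set
\[
\gamma:=h(a)\Delta(a).
\]
The open conditions $|g_i(a)|\leq|\gamma|\neq0$ hold at $x$, and we shrink $U$ so that they hold everywhere.
Then $\gamma$ is a unit of $R$ which is not small at any point of $\tube{X}_U$.
The $f_i(a)$ are small because $J\subset\mathfrak cC$.
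By \eqref{divide}, the $f_i(a)/\gamma^2$ are small at $x$, and we shrink $U$ one last time so that they are small on $U$.

\emph{Definition of $W$.}
Number the variables so that $\Delta$ involves the first $r$ of them, and let $n:=N-r$.
Let $W\subset\Omega$ be the open subset where
\[
z:=(y-a)/\gamma\quad\text{and}\quad t:=(z_{r+1}/\gamma,\ldots,z_N/\gamma)
\]
are small.
By \eqref{divide}, $W$ and $\Omega$ have the same points above $\tube{X}_U$.
The first assertion thus follows from proposition \ref{section}.

\emph{Points of $W$.}
Let $z\in S^N$ be small.
We claim that there is at most one bounded $S$-point $\varphi$ of $\Omega$ with $\varphi(y)=a+\gamma z$, and that it exists if and only if
\begin{equation}\label{eqs}
f(a+\gamma z)=0\quad\text{for all } f\in J.
\end{equation}
Indeed, such a $\varphi$ has bounded image and sends the generators of $\mathfrak b=\mathfrak cB$ to small elements.
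Hence $\varphi(\mathfrak b^m)\to0$, and $\varphi$ extends continuously to $\widehat B=C/J$.
By density of $A[T]$ in $C$, this extension is $f\mapsto f(a+\gamma z)$.
Conversely, this formula defines a continuous map $C\to S^+$ with bounded image, which factors through $\widehat B$ when \eqref{eqs} holds.

Now $h(a)$ divides the unit $\gamma$ in $R_0$, so that
\[
h(a+\gamma z)\in h(a)+\gamma S^{\circ\circ}\subset h(a)(1+S^{\circ\circ})\subset S^\times.
\]
Since $hJ\subset(f_1,\ldots,f_r)$, it is enough to impose \eqref{eqs} for $f_1,\ldots,f_r$.
The bounded $S$-points of $W$ above a given $b\in(S^{\circ\circ})^n$ therefore correspond to the small solutions of $F(\gamma z)=\gamma^2(0,b)$, where
\[
F(Z):=\bigl(f_1(a+Z),\ldots,f_r(a+Z),Z_{r+1},\ldots,Z_N\bigr).
\]
The Jacobian determinant of $F$ at the origin is $\Delta(a)$, which divides $\gamma$, and $F(0)/\gamma^2$ is small.
By lemma \ref{hensel}, there is exactly one solution.
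\end{proof}

The polydisc is an increasing union of Tate affinoids, and their bounded liftings glue by uniqueness.
We obtain a section $\iota\colon\mathbb D^{n,-}_U\to W$ of $t$ such that
\begin{equation}\label{fixed}
\text{an $S$-point of $W$ is bounded if and only if it is fixed by $\iota\circ t$.}
\end{equation}

If $v$ is formally locally of finite type, then $B$ has a dense finitely generated $A$-subalgebra, so all points are bounded and $t$ is an isomorphism $W\simeq\mathbb D^{n,-}_U$.
The same is true for any $v$ if $P$ lies over $\Spf(\mathbb Z_p)$ and $V$ over $\mathbb Q_p$.

\begin{xmp}
Let $A:=\mathbb Z_p\{s\}$ and $B:=A[y]/(y^2-sy+p)$, and let $V$ be the closed unit disk over $\mathbb Q_p$.
Let $X$ be the locus $p=0$, $s\neq0$, and let $X'$ be its copy in $y=0$.
We can take $a=0$, $h=1$ and $\gamma=-s$.
Where $p/s^2$ is small, $W$ is the sheet of the double cover on which $y/s$ is small.
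\end{xmp}

\subsection{The strong fibration theorem}

It remains to express proposition \ref{disc} in the overconvergent site.

\begin{thm}[Berthelot, Le Stum]\label{main}
Let
\[
(X'\hookrightarrow P'\leftarrow V')\to(X\hookrightarrow P\leftarrow V)
\]
be a partially proper and formally smooth formal morphism of analytic overconvergent spaces that induces an isomorphism $X'\simeq X$.
Assume that the open polydiscs over $(X,V)$ are defined, that is, that $V\to P^{\ad}$ is bounded.
Then every $x\in\tube{X}_V$ has an open neighborhood $U$ in $V$ such that, for some $n$, there is an isomorphism
\[
(X',V'_U)\simeq(X,\mathbb D^{n,-}_U)
\]
over $(X,U)$ in the overconvergent site.
\end{thm}

\begin{proof}
Take $U$, $W$ and $t$ as in proposition \ref{disc}.
Let $W'$ be the union of the open Tate affinoids of $W\cap V'$ on which $B$ has bounded image.
It contains $\tube{X'}_{V''_U}$.
This is clear when all points are bounded, since then $W'=W\cap V'$, and lemma \ref{auto} below shows that it is always true.

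By \eqref{fixed}, $t$ and $\iota$ are inverse isomorphisms between $W'$ and the open subset $\iota^{-1}(W')$ of $\mathbb D^{n,-}_U$.
Since $\mathbb A^{n,-}_P\to P$ is bijective, \eqref{tube} shows that the tube of $X$ in $\mathbb D^{n,-}_U$ is the inverse image of $\tube{X}_U$.
By the first assertion of proposition \ref{disc}, $t$ and $\iota$ exchange this tube with the tube of $X'$.

Finally, let $Q:=\mathbb A^{n,-}_{P'^{/Y}}$, and embed $X'$ into $Q$ by the zero section.
We saw that bounded points extend to $\widehat B$.
Together with the small functions $t_j$, this defines a morphism $W'\to\Spa(\widehat B[[t_1,\ldots,t_n]])\subset Q^{\ad}$.
We obtain two formal morphisms over $(X\hookrightarrow P\leftarrow U)$:
\[
(X'\hookrightarrow P'\leftarrow V'_U)\longleftarrow(X'\hookrightarrow Q\leftarrow W')\longrightarrow(X\hookrightarrow\mathbb A^{n,-}_P\leftarrow\mathbb D^{n,-}_U).
\]
Since $Q_{\red}=Y$, both morphisms of formal schemes are formally locally of finite type, hence locally noetherian.
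Since $Q\to P'$ is injective, the tube of $X'$ in $W'$ is the same for $Q$ as for $P'$.
Both morphisms of adic spaces are thus open immersions that are surjective on the tubes.
So both arrows are strict neighborhoods.
\end{proof}

The hypotheses put a finiteness condition on $v$ only along $Y_0$.
The next lemma ensures that, even then, no boundedness assumption on $V'$ is required.
It can be skipped if $v$ is formally locally of finite type or, more generally, if $V'\to P'^{\ad}$ is known to be bounded.

\begin{lem}\label{auto}
Every $w\in\tube{X'}_{V''_U}$ has a Tate affinoid neighborhood in $W\cap V'$ on which $B$ has bounded image.
\end{lem}

\begin{proof}
Let $I$ be an ideal of definition of $B$.
If some element of $I$ is non-zero at $w$, it is invertible near $w$ and we are done.
We may therefore assume that $I$ maps to zero in the completed residue field $K$ of $w$.

Let $\Spa(S,S^+)\subset W\cap V'$ be a Tate affinoid neighborhood of $w$ with a noetherian ring of definition.
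We use two standard facts about the noetherian ring $S$.
A function that vanishes at all points is nilpotent, because $S$ is a Jacobson ring (\cite{EGA}, 10.5) and its maximal ideals are supports of points (\cite{Hu94}, section 1).
Also, an $S$-linear map from an ideal of $S$ to $K$ is continuous, because ideals are closed and the open mapping theorem holds (\cite{Hu94}, section 2).

Points with values in a field are bounded.
By \eqref{fixed}, $\iota\circ t$ thus induces an idempotent continuous $R$-endomorphism $e$ of $S$, and the ideal $\mathfrak n$ generated by all $s-e(s)$ vanishes at all points.
So $\mathfrak n$ is nilpotent.
It suffices to show that $\mathfrak n\otimes_SK=0$, for then $\mathfrak n$ vanishes near $w$ by Nakayama's lemma, and \eqref{fixed} applies.

Otherwise, choose a non-zero $S$-linear map $\ell\colon\mathfrak n\to K$.
Then $Ds:=\ell(s-e(s))$ is a non-zero continuous $R$-derivation $S\to K$.
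Since $D(s-e(s))=Ds$, there exists $\nu\in\mathfrak n$ with $D\nu\neq0$.
Let $K_m:=K[\epsilon]/(\epsilon^m)$, with $K_m^+$ the inverse image of $K^+$.
The map $s\mapsto s(w)+\epsilon Ds$ is a $K_2$-point of $W$.
The corresponding map $B\to K_2$ kills $I^2$, so it is a morphism $\Spec(K_2)\to P'$.
Its image is a generalization of $\eta(w)\in X'$, and so lies in the open set where $v$ is formally smooth.
Hence it lifts, for every $m\geq2$, to an $A$-algebra map $B\to K_m^+$ with open kernel.
This is a $K_m$-point of $V''$ that extends our $K_2$-point, and it therefore factors through $\Spa(S,S^+)$.
The resulting map $S\to K_m$ sends $\nu$ to a generator of $(\epsilon)$.
Thus $\nu^{m-1}\neq0$ for all $m$, a contradiction.
\end{proof}

\end{document}
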